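\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{sideremark}[equation]{Side-remark}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\hd}{\mathsf h}
\newcommand{\tl}{\mathsf t}

\title{Multiplicity-free products of Schubert divisors\\ in all Kac--Moody types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G/B$ be the flag variety of a split semisimple group of any type, or of any Kac--Moody group. We expand a monomial in the Schubert divisors in the Schubert basis and give a criterion for a coefficient to equal 1. Such a criterion was known in types $A$, $D$, and $E$.

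We then describe all monomials that have a coefficient equal to 1, which is new even in type $A$, and we find their maximal degree for every generalized Cartan matrix. This answers two questions left open by Devyatov and determines the unimodular degree studied by Richmond and Zainoulline. We list its values in all finite and affine types.
\end{abstract}

\section{Introduction}
Let $G$ be a split semisimple group over a field or a complex Kac--Moody group, with Borel subgroup $B$, Weyl group $W$, and simple reflections $s_1,\ldots,s_r$. The Chow ring of $G/B$ (the cohomology ring, in the Kac--Moody case) has a basis of Schubert classes $Z^w$, dual to the Schubert varieties $X_w=\overline{BwB/B}$. The classes $D_i=Z^{s_i}$ are the \emph{Schubert divisors}. For $n\in\ZZ^r_{\ge0}$, write
$$
D^n=D_1^{n_1}\cdots D_r^{n_r}=\sum_{w\in W}c_{w,n}Z^w.
$$
The coefficients are nonnegative integers that depend only on the Cartan matrix. The monomial $D^n$ is \emph{multiplicity-free} if at least one of them equals 1. For semisimple $G$, this means that the product of $D^n$ with some Schubert class is the class of a point.\footnote{The introduction of \cite{dev} allows an arbitrary class in place of a Schubert class. That condition is weaker: in type $A_4$, the nonzero coefficients of $D_2^4$ are 2 and 3. The results of \cite{dev}, like ours, concern Schubert classes. Our $w$ corresponds to $w^{-1}$ in \cite{dev}.} If $G$ is also simply connected, such a monomial of degree $d$ bounds the canonical dimension of $G$ by $\dim G/B-d$; see \cite{karpenko,devcd,zai}.

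For finite simply laced types, Devyatov \cite[Theorem 6.1]{dev} found a criterion for $c_{w,n}=1$ and used it to compute the maximal degree of a multiplicity-free monomial. He left two problems open: to find this degree in types $B$, $C$, $F$, and $G$, and to describe all multiplicity-free monomials directly. Zainoulline \cite{zai} named the maximal degree the \emph{unimodular degree} and bounded it from below in all finite types. Richmond and Zainoulline \cite{rz} extended the definition to generalized Cartan matrices and proved that the degree is always finite. They computed it in rank two and in type $C$, and they record the value 11 in type $F_4$. They also gave lower bounds in all affine types and upper bounds by reduction modulo primes.

We solve these problems for every generalized Cartan matrix, symmetrizable or not. The answers are stated in terms of \emph{linear walks} in the Dynkin diagram (Definition \ref{defwalk}). In finite type, a linear walk follows a path and never passes from a longer root to a shorter one, with one exception: it may turn around at the long root of a subdiagram of type $C$ and go back inside this subdiagram. Linear walks are the reduced words of the Schubert varieties that are linear spaces.

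First, we give a criterion for $c_{w,n}=1$ (Theorem \ref{main}). The positivity of $c_{w,n}$ is governed by one linear inequality for each set of vertices of the diagram. For a vertex $i$, take the largest set that omits $i$ and gives an equality. Two parabolic decompositions then extract from $w$ an element $w[i]$. We prove that \emph{$c_{w,n}=1$ if and only if the inequalities hold and every $w[i]$ is the product of the reflections along a linear walk}. The condition is checked for one vertex at a time, so it also simplifies the criterion of \cite{dev}.

Second, we find all multiplicity-free monomials (Theorem \ref{monomials}). \emph{The monomial $D^n$ is multiplicity-free if and only if every nonempty set $K\subseteq\supp n$ contains a vertex $i$ from which there is a linear walk with $n_i$ terms that avoids the other vertices of $K$.} In types $A$, $D$, and $E$, this says that there are no multiplicity-free monomials besides those constructed in \cite{dev}.

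Third, we obtain a recursion on the Dynkin diagram for the unimodular degree (Theorem \ref{recursion}). The degree is at most $r^2$, with equality only in type $C_r$. It equals $r(r+1)/2$ in type $B_r$ for $r\ge3$, and it equals 24, 33, and 43 in types $E_6^{(1)}$, $E_7^{(1)}$, and $E_8^{(1)}$. All finite and affine values are given in Section \ref{secnum}.

The necessity part of the criterion rests on the Khovanskii--Teissier inequality. The resulting log-concavity of the numbers $c_{w,n}$ was studied in \cite{hmms} in type $A$ and in \cite{atz} in all finite types. From \cite{dev} we take the criterion for vanishing, the reduction to strict inequalities, and the plan of proving sufficiency by showing that only one term of the Chevalley formula survives. A similar block structure appears in the classification of polytopes of mixed volume 1 by Esterov and Gusev \cite{eg}.

We do not improve the known bounds on canonical dimension. Nor do we describe the monomials \emph{all} of whose coefficients are at most 1, a further question raised in \cite{dev}.

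\section{Notation and Preliminaries}
\subsection{Root systems}
Let $S=\{1,\ldots,r\}$ and let $(a_{ij})_{i,j\in S}$ be a generalized Cartan matrix, with $a_{ij}=\langle\alpha_j,\alpha_i^\vee\rangle$. Two distinct vertices $i,j\in S$ are \emph{adjacent} if $a_{ij}\ne0$. The fundamental weights are $\varpi_i$, and $\Phi^+$ and $\Phi^-$ are the sets of positive and negative real roots. We write $\beta\prec\gamma$ if $\gamma-\beta$ is a nonzero sum of simple roots. The Bruhat order is denoted by $\le$ and its covering relation by $\lessdot$. Finite diagrams are numbered as in \cite{bou}, and affine diagrams are named as in \cite{kac}.

For $w\in W$, $i\in S$, and $I\subseteq S$, put
\begin{gather*}
\Gamma(w)=\Phi^+\cap w\Phi^-,\qquad
\Gamma_i(w)=\{\gamma\in\Phi^+\mid\langle w\varpi_i,\gamma^\vee\rangle<0\},\\
\Gamma_I(w)=\bigcup_{i\in I}\Gamma_i(w),\qquad \rho_w(I)=|\Gamma_I(w)|.
\end{gather*}
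If $w=s_{f_1}\cdots s_{f_l}$ is reduced, then $\Gamma(w)$ consists of the $l$ roots $s_{f_1}\cdots s_{f_{t-1}}\alpha_{f_t}$. We have $\Gamma_S(w)=\Gamma(w)$ and
\begin{equation}\label{compatible}
\langle w\varpi_i,\gamma^\vee\rangle\le0\quad\text{for all }\gamma\in\Gamma(w)\text{ and all }i\in S.
\end{equation}

Let $W_J$ be the subgroup generated by the $s_j$ with $j\in J$. For $I\subseteq S$, write $w=\hd_Iw\cdot\tl_Iw$, where the \emph{head} $\hd_Iw$ is the shortest element of $wW_{S\setminus I}$ and the \emph{tail} $\tl_Iw$ lies in $W_{S\setminus I}$. The lengths add. We abbreviate $\{i\}$ to $i$ and put $W^i=\{v\in W\mid \hd_iv=v\}$. The following facts are standard; see \cite[\S\S2.4--2.5]{bb} and \cite[\S1.3]{kumar}.

\begin{lemma}\label{parabolic}
\begin{enumerate}
\item We have $\Gamma(\hd_Iw)=\Gamma_I(w)$. In particular, $\ell(\hd_Iw)=\rho_w(I)$.
\item If $I\subseteq I'$, then $\hd_I\hd_{I'}w=\hd_Iw$, $\hd_{I'}w=\hd_Iw\cdot\hd_{I'\setminus I}\tl_Iw$, and $\tl_{I'}w=\tl_{I'\setminus I}\tl_Iw$. In particular, $\rho_{\tl_Iw}(I'\setminus I)=\rho_w(I')-\rho_w(I)$.
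\item If $v\le w$, then $\hd_Iv\le\hd_Iw$.
\item The poset $W^i$ is graded by length, and $v\mapsto v\varpi_i$ is injective on it. For $v\in W^i$, the element $s_jv$ lies in $W^i$ and is longer than $v$ if and only if $\langle v\varpi_i,\alpha_j^\vee\rangle>0$.
\end{enumerate}
\end{lemma}

\subsection{Monomials in Schubert divisors}
Let $e_1,\ldots,e_r$ be the standard basis of $\ZZ^r$. For $n\in\ZZ_{\ge0}^r$, put $\supp n=\{i\mid n_i>0\}$, $n(I)=\sum_{i\in I}n_i$, $|n|=n(S)$, and $n_I=\sum_{i\in I}n_ie_i$. The coefficient $c_{w,n}$ vanishes unless $|n|=\ell(w)$. For $|n|=\ell(w)$, we use three known descriptions of it.

The first uses the divided difference operators $\partial_j$ on $\ZZ[x_1,\ldots,x_r]$; see \cite{bgg} and, in the present generality, \cite[\S1.2 and Proposition 2.10]{rz}. The operator $\partial_j$ lowers degree by one and commutes with multiplication by $x_i$ for $i\ne j$. The composition $\partial_{f_1}\cdots\partial_{f_l}$ is zero if the word $s_{f_1}\cdots s_{f_l}$ is not reduced. Otherwise it depends only on the product $w$ and is denoted by $\partial_w$. We have $c_{w,n}=\partial_w(x^n)$.

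The second is the Chevalley formula \cite[Chapter XI]{kumar}. If $n_i>0$, then
\begin{equation}\label{chevalley}
c_{w,n}=\sum_{\gamma\in\Gamma_i(w),\ s_\gamma w\lessdot w}|\langle w\varpi_i,\gamma^\vee\rangle|\;c_{s_\gamma w,\,n-e_i}.
\end{equation}
It shows that every monomial dividing a multiplicity-free monomial is multiplicity-free.

Third, $c_{w,n}$ is the intersection number of $D^n$ with the irreducible complex projective variety $X_w$, on which the $D_i$ are nef \cite[Chapter VII]{kumar}. The Khovanskii--Teissier inequality \cite[\S1.6]{laz} therefore gives
\begin{equation}\label{kt}
c_{w,n}^2\ge c_{w,\,n+e_i-e_j}\;c_{w,\,n-e_i+e_j}\qquad\text{if } n_i,n_j\ge1.
\end{equation}

\section{Criterion for $c_{w,n}=0$}
The results of this section are, in finite type, essentially those of \cite[\S3]{dev}. We include the short proofs needed in general.

\begin{lemma}\label{product}
Let $|n|=\ell(w)$ and $I\subseteq S$. If $n(I)>\rho_w(I)$, then $c_{w,n}=0$. If $n(I)=\rho_w(I)$, then
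$c_{w,n}=c_{\hd_Iw,\,n_I}\,c_{\tl_Iw,\,n_{S\setminus I}}$.
\end{lemma}
\begin{proof}
We have $\partial_w(x^n)=\partial_{\hd_Iw}\bigl(x^{n_I}\,\partial_{\tl_Iw}(x^{n_{S\setminus I}})\bigr)$. In the first case, $n(S\setminus I)<\ell(\tl_Iw)$, so the inner operator gives zero. In the second case, it gives the constant $c_{\tl_Iw,\,n_{S\setminus I}}$.
\end{proof}

Let $P_w$ be the set of $n\in\ZZ_{\ge0}^r$ such that $|n|=\ell(w)$ and $n(I)\le\rho_w(I)$ for all $I\subseteq S$.

\begin{proposition}\label{zero}
We have $c_{w,n}>0$ if and only if $n\in P_w$.
\end{proposition}
\begin{proof}
Necessity follows from Lemma \ref{product}. By Hall's theorem, $n\in P_w$ if and only if there is a map $f\colon\Gamma(w)\to S$ that takes each value $i$ exactly $n_i$ times and satisfies $\gamma\in\Gamma_{f(\gamma)}(w)$ for all $\gamma$. Suppose that $f$ exists and $w\ne1$. Choose $j$ with $s_jw<w$, and put $i=f(\alpha_j)$. Since $\Gamma_k(s_jw)=s_j(\Gamma_k(w)\setminus\{\alpha_j\})$ for all $k$, the map $f\circ s_j$ shows that $n-e_i\in P_{s_jw}$. By induction on $\ell(w)$, the term $\gamma=\alpha_j$ in \eqref{chevalley} is positive.
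\end{proof}

\begin{definition}
Let $n\in P_w$. A set $I\subseteq S$ is \emph{tight} if $n(I)=\rho_w(I)$. For a nonempty set $K\supseteq\supp n$, the triple $(w,n,K)$ is \emph{strict} if no nonempty proper subset of $K$ is tight.
\end{definition}

The sets $\varnothing$ and $S$ are tight, and so is every set containing $\supp n$. Hence, in a strict triple with $|K|\ge2$, we have
\begin{equation}\label{strictbounds}
1\le n_i<\rho_w(i)\qquad\text{for all } i\in K.
\end{equation}

\begin{lemma}\label{blocks}
Let $n\in P_w$.
\begin{enumerate}
\item If $I$ and $I'$ are tight, then so are $I\cup I'$ and $I\cap I'$, and $\Gamma_I(w)\cap\Gamma_{I'}(w)=\Gamma_{I\cap I'}(w)$.
\item Let $T\subsetneq T'$ be tight sets with no tight set strictly between them. Put $K=T'\setminus T$ and $u=\hd_K\tl_Tw$. Then $(u,n_K,K)$ is strict. We call it a \emph{block} of $(w,n)$.
\item For every maximal chain of tight sets, $c_{w,n}$ is the product of the coefficients $c_{u,n_K}$ of its blocks. In particular, if $c_{w,n}=1$, then every block has coefficient 1.
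\end{enumerate}
\end{lemma}
\begin{proof}
For part 1, we have
\begin{multline*}
n(I\cup I')+n(I\cap I')=\rho_w(I)+\rho_w(I')=\rho_w(I\cup I')+|\Gamma_I(w)\cap\Gamma_{I'}(w)|\\
\ge\rho_w(I\cup I')+\rho_w(I\cap I')\ge n(I\cup I')+n(I\cap I'),
\end{multline*}
so equality holds throughout. For part 2, let $I\subseteq K$. Lemma \ref{parabolic} gives $\rho_u(I)=\rho_w(T\cup I)-\rho_w(T)\ge n(I)$, with equality exactly when $T\cup I$ is tight. Also, $\ell(u)=\rho_u(K)=n(K)$. For part 3, Lemma \ref{product} gives $c_{\hd_{T'}w,\,n_{T'}}=c_{\hd_Tw,\,n_T}\,c_{u,n_K}$, and we multiply along the chain.
\end{proof}

\section{Necessary conditions for $c_{w,n}=1$}
\subsection{Powers of a single divisor}
For $v\in W^i$, the number $c_{v,\ell(v)e_i}$ is the degree of the image of $X_v$ in the projective space associated with $\varpi_i$. We need to know when it is 1, that is, when the image is a linear space.

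\begin{definition}\label{defwalk}
A \emph{straight walk} is a sequence $(j_1,\ldots,j_p)$ of distinct vertices such that $a_{j_{t+1}j_t}=-1$ for $1\le t<p$, and $j_s$ is not adjacent to $j_t$ for $|s-t|\ge2$.

A \emph{folded walk} is a sequence $(j_1,\ldots,j_{p-1},j_p,j_{p-1},\ldots,j_q)$, with $1\le q<p$, such that $(j_1,\ldots,j_p)$ is straight, $a_{j_{p-1}j_p}=-2$, and $a_{j_tj_{t+1}}=-1$ for $q\le t\le p-2$. Thus $j_q,\ldots,j_p$ span a diagram of type $C$. Its long root $j_p$ is the \emph{fold}.

A \emph{linear walk} is a straight or a folded walk. The empty sequence counts as a linear walk starting at any vertex. For a sequence $\omega=(g_1,\ldots,g_l)$ of vertices, its \emph{length} is $|\omega|=l$, its \emph{sum} is $\alpha_{g_1}+\cdots+\alpha_{g_l}$, and $s(\omega)=s_{g_l}\cdots s_{g_1}$.
\end{definition}

An initial segment of a linear walk is again a linear walk. Straight walks, read backwards, are the 1-chains of \cite{zai,rz}, and folded walks with $q=1$ correspond to the 2-chains of \cite{rz}. For linear spaces on flag varieties of finite type, see also \cite{lm}.

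\begin{lemma}\label{linear}
Let $v\in W^i$. Then $c_{v,\ell(v)e_i}=1$ if and only if $v=s(\omega)$ for a linear walk $\omega$ starting at $i$. For every such walk $\omega$, the following hold, where $\nu=s(\omega)\varpi_i$.
\begin{enumerate}
\item The element $s(\omega)$ lies in $W^i$ and has length $|\omega|$. The elements of $W^i$ below it are the $s(\omega')$, where $\omega'$ is an initial segment of $\omega$.
\item The difference $\varpi_i-\nu$ is the sum of $\omega$. The set $\Gamma(s(\omega))$ consists of the sums of the nonempty terminal segments of $\omega$, and $\langle\nu,\gamma^\vee\rangle=-1$ for each of these roots $\gamma$.
\item If $\omega$ is folded and $q>1$, then $\langle\nu,\alpha^\vee_{j_{q-1}}\rangle>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{chevalley} and Lemma \ref{product}, $c_{v,\ell(v)e_i}$ counts the saturated chains from $1$ to $v$ in $W^i$, with a positive integer weight on each cover. Since $W^i$ is graded, the count is 1 exactly when the interval below $v$ in $W^i$ is a chain and all its covers have weight 1.

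Call a sequence $(g_1,\ldots,g_l)$ \emph{good} if $s_{g_l}\cdots s_{g_1}$ is a reduced word of such an element. Initial segments of good sequences are good, and the only good sequence of length 1 is $(i)$. We show by induction that the good sequences are the linear walks starting at $i$.

Let $(g_1,\ldots,g_l)$, $l\ge1$, be both good and linear. Put $v_t=s_{g_t}\cdots s_{g_1}$ and $\mu_t=v_t\varpi_i$. Since the weights are 1, we have $\mu_t=\mu_{t-1}-\alpha_{g_t}$. Fix a vertex $j$ and put $b_t=\langle\mu_t,\alpha_j^\vee\rangle$. If $b_l>0$, then $v_l\lessdot s_jv_l$ is a cover of weight $b_l$. By the subword property, the elements of $W^i$ below $s_jv_l$ are then the $v_t$, together with the $s_jv_t$ for which $b_t>0$. Hence $(g_1,\ldots,g_l,j)$ is good if and only if
\begin{equation}\label{extension}
b_l=1,\quad\text{and}\quad b_t\le0\ \text{ for all } t<l \text{ with } g_{t+1}\ne j.
\end{equation}
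Here $b_t=b_{t-1}+|a_{jg_t}|$ if $g_t\ne j$, while $b_{t-1}=1$ and $b_t=-1$ if $g_t=j$.

Suppose that $j$ does not occur in the walk. Then $b_0=0$, and \eqref{extension} says that $a_{jg_l}=-1$ and $a_{jg_t}=0$ for $t<l$. This is impossible for a folded walk, whose last term occurs twice. For a straight walk, it says that the extended walk is straight.

Suppose that $j$ occurs, for the last time at place $m$. The conditions in \eqref{extension} with $t<m$ hold because $(g_1,\ldots,g_m)$ is good. Also, $-1=b_m\le\cdots\le b_l$. So \eqref{extension} says that $j$ is adjacent to $g_l$ and $b_l=1$. There are three possibilities, in the notation of Definition \ref{defwalk}.
\begin{itemize}
\item The walk is straight and $j=j_{p-1}$. Then $b_l=-1+|a_{j_{p-1}j_p}|$.
\item The walk is folded and $j=j_{q+1}$. Then $b_l=-1+|a_{j_{q+1}j_q}|=0$.
\item The walk is folded and $j=j_{q-1}$. Then $b_l=-1+2|a_{j_{q-1}j_q}|$.
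\end{itemize}
In each case, $b_l=1$ exactly when the extended sequence is a folded walk. This completes the induction and proves parts 1 and 3 and the first claim of part 2.

Finally, let $\gamma\in\Gamma(v_l)=\Gamma_i(v_l)$ and $k=-\langle\nu,\gamma^\vee\rangle\ge1$. Since $s_\gamma v_l<v_l$, we have $\nu+k\gamma=\mu_t$ for some $t<l$. So $k\gamma$ is the sum of a nonempty terminal segment. Some vertex occurs in this segment exactly once, whence $k=1$. All $l$ sums arise in this way, because $|\Gamma(v_l)|=l$.
\end{proof}

\begin{definition}
A vertex $i$ is \emph{linear for $w$} if $\hd_iw=s(\omega)$ for a linear walk $\omega$ starting at $i$. This walk is unique by Lemma \ref{linear}, and we denote it by $\omega_i(w)$.
\end{definition}

In this case, $|\omega_i(w)|=\rho_w(i)$, and $\Gamma_i(w)$ is the set of sums of nonempty terminal segments of $\omega_i(w)$. It is totally ordered by $\prec$. Moreover, $i$ is linear for every $v\le w$.

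\subsection{Strict triples}
\begin{proposition}\label{necessary}
If $(w,n,K)$ is strict and $c_{w,n}=1$, then every vertex of $K$ is linear for $w$.
\end{proposition}
\begin{proof}
We use induction on $|K|$. The case $|K|=1$ is Lemma \ref{linear}. Let $|K|\ge2$, let $i\in K$, and choose $j\in K\setminus\{i\}$. Put $n^t=n+t(e_i-e_j)$ and $c(t)=c_{w,n^t}$.

The integers $t$ with $n^t\in P_w$ form a finite interval. It contains $-1$, $0$, and $1$, by strictness and \eqref{strictbounds}. On this interval, the numbers $c(t)$ are positive integers. By \eqref{kt}, $c(-1)c(1)\le c(0)^2=1$, so $c(1)=1$. The inequality $c(t+1)c(t-1)\le c(t)^2$ then gives $c(t)=1$ for all $t\ge0$ in the interval. Let $m=n^t$ for the largest such $t$.

Some nonempty subset of $K\setminus\{j\}$ is tight for $m$. Indeed, if $m_j=0$, we can take $K\setminus\{j\}$ itself. Otherwise $m+e_i-e_j$ violates the inequality for some $I\subseteq K$ with $i\in I$ and $j\notin I$, and this set is tight for $m$.

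Let $I$ be a minimal nonempty subset of $K\setminus\{j\}$ that is tight for $m$. It contains $i$, since otherwise $m(I)=n(I)<\rho_w(I)$. By Lemma \ref{blocks}, the triple $(\hd_Iw,m_I,I)$ is strict and has coefficient 1. By induction, $i$ is linear for $\hd_Iw$. Since $\hd_i\hd_Iw=\hd_iw$, it is linear for $w$.
\end{proof}

\section{Sufficient condition for $c_{w,n}=1$}
We now prove a converse to Proposition \ref{necessary}, which does not need strictness.

\begin{proposition}\label{sufficient}
If every vertex of $K\subseteq S$ is linear for $w$, then $c_{w,n}\le1$ for all $n$ with $\supp n\subseteq K$.
\end{proposition}

The main task is to understand how the sets $\Gamma_k(w)$, $k\in K$, can intersect.

\begin{lemma}\label{segments}
Two nonempty terminal segments of linear walks that have the same sum are either equal or reverse to each other. If they also have the same last term, they are equal.
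\end{lemma}
\begin{proof}
If no vertex is repeated in a segment, then its vertices span a path in the Dynkin diagram, and the segment runs through this path from one end to the other. So the sum determines it up to reversal.

Otherwise the segment is $(j_s,\ldots,j_p,\ldots,j_q)$ with $s,q<p$, and its sum has a coefficient 2. Its vertices again span a path. The fold $j_p$ is the only endpoint $b$ of this path whose neighbour $b'$ satisfies $a_{b'b}=-2$, because this entry is $-1$ at the other endpoint. One of the vertices $j_s,j_q$ is the other endpoint. The remaining one is the vertex with coefficient 2 that is farthest from the fold. Again the sum determines the segment up to reversal.

In both cases, a segment whose first and last terms agree is equal to its reverse.
\end{proof}

In the next three statements, $w$ is fixed, and $K$ is a set of vertices that are linear for $w$ and have nonempty walks. For $k\in K$, write $\nu_k=w\varpi_k$ and $\Gamma_k=\Gamma_k(w)$. Let $\bar\omega_k$ be the walk $\omega_k(w)$ read backwards, and let $z_k$ be the first term of $\bar\omega_k$. Then $\alpha_{z_k}$ is the only simple root in $\Gamma_k$.

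\begin{lemma}\label{firsthit}
Let $k,k'\in K$ and $\bar\omega_k=(f_1,f_2,\ldots)$. Suppose that $z_{k'}$ occurs in $\bar\omega_k$, for the first time at place $t$. Then $\langle\nu_{k'},\alpha^\vee_{f_s}\rangle=0$ for all $s<t$, and $\Gamma_k\cap\Gamma_{k'}\ne\varnothing$.
\end{lemma}
\begin{proof}
The word $\hd_kw=s_{f_1}s_{f_2}\cdots$ is reduced, so $\gamma_s=s_{f_1}\cdots s_{f_{s-1}}\alpha_{f_s}$ lies in $\Gamma_k$. Let $s\le t$, and assume inductively that $s_{f_1},\ldots,s_{f_{s-1}}$ fix $\nu_{k'}$. By \eqref{compatible},
$$
\langle\nu_{k'},\alpha_{f_s}^\vee\rangle=\langle\nu_{k'},\gamma_s^\vee\rangle\le0.
$$
The left side is negative exactly when $f_s=z_{k'}$. So it vanishes for $s<t$, and $\gamma_t\in\Gamma_{k'}$.
\end{proof}

\begin{lemma}\label{crossing}
Let $k,k'\in K$ with $z_k\ne z_{k'}$. Then $\Gamma_k\cap\Gamma_{k'}\ne\varnothing$ if and only if $z_{k'}$ occurs in $\bar\omega_k$. In this case, let $(f_1,\ldots,f_t)$ be the part of $\bar\omega_k$ up to the first occurrence of $z_{k'}$. Then the vertices $f_1,\ldots,f_t$ are distinct, $\bar\omega_{k'}$ begins with $(f_t,\ldots,f_1)$, and
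$$
\Gamma_k\cap\Gamma_{k'}=\{\alpha_{f_1}+\cdots+\alpha_{f_t}\}.
$$
\end{lemma}
\begin{proof}
If $z_{k'}$ occurs in $\bar\omega_k$, the intersection is nonempty by Lemma \ref{firsthit}. Now let $\theta\in\Gamma_k\cap\Gamma_{k'}$. By Lemma \ref{segments}, the terminal segments of $\omega_k(w)$ and $\omega_{k'}(w)$ with sum $\theta$ are reverse to each other. So the first of them runs from $z_{k'}$ to $z_k$. All claims follow once we know that it has no repeated vertex.

Suppose it has one. In the notation of Definition \ref{defwalk} for $\omega_k(w)$, the segment is $(j_s,\ldots,j_p,\ldots,j_q)$, with $s,q<p$ and $s\ne q$. After exchanging $k$ and $k'$ if necessary, we may assume that $s<q$. Then $\bar\omega_{k'}$ begins with the distinct vertices $j_s,\ldots,j_{q-1},j_q$, and $j_q=z_k$. Lemma \ref{firsthit}, with $k$ and $k'$ exchanged, gives $\langle\nu_k,\alpha^\vee_{j_{q-1}}\rangle=0$. This contradicts Lemma \ref{linear}(3).
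\end{proof}

\begin{corollary}\label{oneroot}
Let $z$ be a vertex and $I=\{k\in K\mid z_k=z\}$. Then $|\Gamma_I(w)\cap\Gamma_{K\setminus I}(w)|\le1$.
\end{corollary}
\begin{proof}
Let $k\in I$ and $k'\in K\setminus I$. By Lemma \ref{crossing}, with $k$ and $k'$ exchanged, the set $\Gamma_k\cap\Gamma_{k'}$ is determined by $\bar\omega_{k'}$ and $z$. So it does not depend on $k\in I$.

Suppose that the intersection in the statement contains two roots. Both then lie in $\Gamma_k$ for a fixed $k\in I$, so we may call them $\theta\prec\theta'$. Let $\theta\in\Gamma_{k'}$ and $\theta'\in\Gamma_{k''}$, where $k',k''\in K\setminus I$. By Lemma \ref{crossing}, $\bar\omega_k$ begins with distinct vertices $f_1,\ldots,f_t$, where $f_s=z_{k'}$, $f_t=z_{k''}$, and $1<s<t$. Moreover, $\bar\omega_{k'}$ begins with $(f_s,f_{s-1})$, and $\bar\omega_{k''}$ begins with $(f_t,\ldots,f_s)$. The same lemma, applied to $k''$ and $k'$, now shows that $\bar\omega_{k'}$ begins with $(f_s,f_{s+1})$. This is a contradiction.
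\end{proof}

\begin{proof}[Last steps of the proof of Proposition \ref{sufficient}]
We use induction on $l=\ell(w)$. We may assume that $l>0$, $n\in P_w$, and $K=\supp n$. Then $\Gamma_K(w)=\Gamma(w)$, and all the walks are nonempty. Recall that the hypothesis passes from $w$ to every $v\le w$.

If a nonempty proper subset $I\subset K$ is tight, then $\hd_Iw$ and $\tl_Iw$ are both smaller than $w$. Lemma \ref{product} and induction finish the proof. So assume that $(w,n,K)$ is strict.

We claim that all the $z_k$, $k\in K$, are equal. Otherwise Corollary \ref{oneroot} applies to a nonempty proper subset $I\subset K$, and strictness gives
$$
l\ge\rho_w(I)+\rho_w(K\setminus I)-1\ge\bigl(n(I)+1\bigr)+\bigl(n(K\setminus I)+1\bigr)-1=l+1.
$$
Denote the common value by $z$.

Fix $i\in K$ and consider \eqref{chevalley}. The term $\gamma=\alpha_z$ is at most 1, by Lemma \ref{linear}(2) and induction. It remains to show that $c_{v,n-e_i}=0$ whenever $v=s_\gamma w\lessdot w$ with $\gamma\in\Gamma_i\setminus\{\alpha_z\}$. Put
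$$
I=\{k\in K\mid\gamma\in\Gamma_k\},\qquad U=\{\theta\in\Gamma_I(w)\mid\gamma\prec\theta\}.
$$
Note that $i\in I$. For $k\in I$, we have $v\varpi_k=\nu_k+\gamma$. Hence $\omega_k(v)$ is obtained from $\omega_k(w)$ by deleting the terminal segment with sum $\gamma$, and $\Gamma_k(v)=\{\theta-\gamma\mid\theta\in\Gamma_k,\ \gamma\prec\theta\}$. It follows that $\rho_v(I)\le|U|$.

The set $U$ contains neither $\gamma$ nor $\alpha_z$. If $I=K$, this gives $\rho_v(I)\le l-2<(n-e_i)(I)$.

Suppose that $I\ne K$. Let $\theta\in U$ lie in $\Gamma_k\cap\Gamma_{k'}$, where $k\in I$ and $k'\in K$. Since $z_k=z_{k'}$, the two terminal segments with sum $\theta$ coincide by Lemma \ref{segments}. The terminal segment of $\omega_k(w)$ with sum $\gamma$ is a part of them, so $\gamma\in\Gamma_{k'}$ and $k'\in I$. Thus $U$, $\{\gamma\}$, and $\Gamma_{K\setminus I}(w)$ are disjoint subsets of $\Gamma(w)$. By strictness,
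$$
\rho_v(I)\le l-1-\rho_w(K\setminus I)<l-1-n(K\setminus I)=(n-e_i)(I).
$$
In both cases, $c_{v,n-e_i}=0$ by Lemma \ref{product}.
\end{proof}

\section{Criterion for $c_{w,n}=1$}
Let $n\in P_w$ and $i\in S$. By Lemma \ref{blocks}(1), there is a largest tight set $T(i)$ that does not contain $i$. Put
$$
w[i]=\hd_i\,\tl_{T(i)}w.
$$

\begin{theorem}\label{main}
For every generalized Cartan matrix, every $w\in W$, and every $n\in\ZZ_{\ge0}^r$, the following conditions are equivalent.
\begin{enumerate}
\item $c_{w,n}=1$.
\item We have $n\in P_w$, and for every $i\in S$ there is a linear walk $\omega$ starting at $i$, possibly empty, such that $w[i]=s(\omega)$.
\end{enumerate}
\end{theorem}
\begin{proof}
$1\Rightarrow2$. We have $n\in P_w$ by Proposition \ref{zero}. Given $i$, let $T'$ be a minimal tight set that strictly contains $T(i)$. Then $i\in T'$. The block $(u,n_K,K)$ of $T(i)\subsetneq T'$ has coefficient 1, and $\hd_iu=w[i]$. Apply Proposition \ref{necessary}.

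$2\Rightarrow1$. Let $(u,n_K,K)$ be the block of any pair $T\subsetneq T'$ as in Lemma \ref{blocks}(2), and let $i\in K$. We check that $\hd_iu=w[i]$.

The tight set $T(i)\cap T'$ contains $T$ and omits $i$, so it equals $T$. By Lemma \ref{blocks}(1), $\Gamma_{T(i)}(w)\cap\Gamma_{T'}(w)=\Gamma_T(w)$. Since $\Gamma_i(w)\subseteq\Gamma_{T'}(w)$, we get
$$
\ell(w[i])=|\Gamma_i(w)\setminus\Gamma_{T(i)}(w)|=|\Gamma_i(w)\setminus\Gamma_T(w)|=\ell(\hd_iu).
$$
Also, $\tl_{T(i)}w\le\tl_Tw$, so $w[i]\le\hd_i\tl_Tw=\hd_iu$. Hence the two elements are equal.

Thus every vertex of $K$ is linear for $u$. Propositions \ref{zero} and \ref{sufficient} give $c_{u,n_K}=1$, and Lemma \ref{blocks}(3) gives $c_{w,n}=1$.
\end{proof}

\begin{corollary}\label{multidegrees}
Let $K\subseteq S$ and $w=\hd_Kw$. Then $c_{w,n}\le1$ for all $n$ with $\supp n\subseteq K$ if and only if every vertex of $K$ is linear for $w$.
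\end{corollary}
\begin{proof}
One direction is Proposition \ref{sufficient}. For the other, let $i\in K$. Assign all roots of $\Gamma_i(w)$ to $i$, and assign every other root $\gamma\in\Gamma(w)$ to some $k\in K$ with $\gamma\in\Gamma_k(w)$. Counting the roots assigned to each vertex gives $n\in P_w$ for which $\{i\}$ is tight. Then $c_{w,n}=1$, and Lemmas \ref{product} and \ref{linear} show that $i$ is linear for $w$.
\end{proof}

In geometric terms, the image of a Schubert variety in a product of the projective spaces of fundamental weights has all multidegrees at most 1 exactly when its image in each factor is a linear space.

\begin{example}
Let $w=s_2s_3s_2s_1$ and $n=(2,2,0)$, in type $B_3$ or $C_3$. Then $n\in P_w$, and the tight sets are $\varnothing$, $\{1,2\}$, and $S$. So $w[1]=w$, $w[2]=s_2s_3s_2$, and $w[3]=1$. In type $C_3$, the sequences $(1,2,3,2)$ and $(2,3,2)$ are folded walks, and $c_{w,n}=1$. In type $B_3$ they are not linear, and $c_{w,n}\ge2$.
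\end{example}

\begin{sideremark}
Corollary \ref{multidegrees} does not extend to Richardson varieties. Consider the flags in $\PP^3$ whose line meets two fixed skew lines. They form a Richardson variety of class $D_2^2$, which maps onto $\PP^3$ and onto the dual space. On this variety, $D_1^3D_3$ and $D_1D_3^3$ have degree 1, but $D_1^2D_3^2$ has degree 2. In particular, Proposition \ref{sufficient} is not a formal consequence of \eqref{kt}.
\end{sideremark}

\section{Tiling sequences and multiplicity-free monomials}
The next definition extends the one in \cite[\S7]{dev} from simple paths to linear walks.

\begin{definition}
A \emph{tiling sequence} is a sequence $\omega_1,\ldots,\omega_m$ of nonempty linear walks such that the starting vertex $i_k$ of $\omega_k$ does not occur in $\omega_{k+1},\ldots,\omega_m$. Its \emph{monomial} is $D_{i_1}^{|\omega_1|}\cdots D_{i_m}^{|\omega_m|}$.
\end{definition}

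\begin{theorem}\label{monomials}
For every generalized Cartan matrix and every $n\in\ZZ_{\ge0}^r$, the following conditions are equivalent.
\begin{enumerate}
\item The monomial $D^n$ is multiplicity-free.
\item Every nonempty set $K\subseteq\supp n$ contains a vertex $i$ such that some linear walk of length $n_i$ starts at $i$ and contains no other vertex of $K$.
\item The monomial $D^n$ is the monomial of a tiling sequence.
\end{enumerate}
\end{theorem}

The proof needs one more property of linear vertices.

\begin{lemma}\label{sink}
Let $I$ be a nonempty set of vertices that are linear for $u$ and have nonempty walks. Let $\omega_k^-$ be $\omega_k(u)$ without its last term. Then there is $i\in I$ such that $\omega_i^-$ contains no vertex of $I\setminus\{i\}$.
\end{lemma}
\begin{proof}
For distinct $k,k'\in I$, draw an arrow $k'\to k$ if $k$ occurs in $\omega_{k'}^-$. It suffices to show that there is no directed cycle.

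Suppose that $I'$ is the vertex set of such a cycle, and put $u'=\hd_{I'}u$. Then $\omega_k(u')=\omega_k(u)$ for $k\in I'$. In particular $u'\ne1$, so a reduced word of $u'$ ends with $s_k$ for some $k\in I'$. Take $k'\in I'$ with $k'\to k$. The walk $\omega_{k'}(u)$ contains three consecutive terms $j,k,j'$.

Both $s_j$ and $s_{j'}$ occur in our reduced word, so $s_js_k\le u'$ and $s_{j'}s_k\le u'$. These two elements lie in $W^k$, hence below $\hd_ku'$. By Lemma \ref{linear}(1), both $j$ and $j'$ equal the second term of $\omega_k(u)$. So $j=j'$ and $a_{jk}=-1$. But the terms $j,k,j$ can be consecutive in a linear walk only if $k$ is the fold, and then $a_{jk}=-2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{monomials}]
$1\Rightarrow2$. The monomial $D^{n_K}$ divides $D^n$ and so is multiplicity-free. We may therefore assume that $K=\supp n$. Choose $w$ with $c_{w,n}=1$. The set $K$ is tight. Let $T$ be a maximal tight proper subset of $K$, let $I=K\setminus T$, and let $(u,n_I,I)$ be the corresponding block.

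By Proposition \ref{necessary}, every vertex of $I$ is linear for $u$. The walks avoid $T$, because $u\in W_{S\setminus T}$. If $I=\{i\}$, then $\omega_i(u)$ is the required walk. Otherwise take $i$ as in Lemma \ref{sink}. By \eqref{strictbounds}, $n_i\le|\omega_i^-|$, and the first $n_i$ terms of $\omega_i^-$ form the required walk.

$2\Rightarrow3$. Let $m=|\supp n|$. Condition 2 for $K=\supp n$ gives $i_m$ and $\omega_m$. Condition 2 for $K=\supp n\setminus\{i_m\}$ gives $i_{m-1}$ and $\omega_{m-1}$, and so on. The walk $\omega_k$ avoids $i_1,\ldots,i_{k-1}$, so the sequence is tiling.

$3\Rightarrow1$. This is the chain argument of \cite{zai,rz}. The operator $\partial_{s(\omega_k)}$ commutes with $x_{i_1},\ldots,x_{i_{k-1}}$, and it sends $x_{i_k}^{|\omega_k|}$ to 1 by Lemma \ref{linear}. Therefore $\partial_{s(\omega_1)}\cdots\partial_{s(\omega_m)}(x^n)=1$. The concatenated word is thus reduced, and $c_{w,n}=1$ for $w=s(\omega_1)\cdots s(\omega_m)$.
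\end{proof}

\begin{example}
In type $A_r$, the monomial $D^n$ is multiplicity-free if and only if for every sequence $0=k_0<k_1<\cdots<k_m<k_{m+1}=r+1$ with $m\ge1$, there is $t\in\{1,\ldots,m\}$ such that
$$
n_{k_t}\le\max(k_t-k_{t-1},\;k_{t+1}-k_t).
$$
\end{example}

\section{Numerical values}\label{secnum}
For $i\in J\subseteq S$, let $\lambda_J(i)$ be the greatest length of a linear walk that starts at $i$ and stays in $J$. Let $d(J)$ be the maximal degree of a multiplicity-free monomial for the Cartan submatrix on $J$. Thus $d(S)$ is the unimodular degree. Write $\Delta_k=k(k+1)/2$.

\begin{theorem}\label{recursion}
The degrees of multiplicity-free monomials are $0,1,\ldots,d(S)$. The function $d$ is additive over connected components, and it is determined by $d(\varnothing)=0$ and
$$
d(J)=\max_{i\in J}\bigl(\lambda_J(i)+d(J\setminus\{i\})\bigr).
$$
We have $d(S)\le r^2$, with equality only in type $C_r$ (where $C_1=A_1$ and $C_2=B_2$).
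\end{theorem}
\begin{proof}
By Theorem \ref{monomials}, $d(J)$ is the greatest total length of a tiling sequence in $J$. A nonempty tiling sequence consists of a linear walk from some vertex $i$, followed by a tiling sequence in $J\setminus\{i\}$. This gives the recursion. Additivity holds because every walk stays in one component. Passing to divisors of a monomial gives all smaller degrees.

Finally, $\lambda_J(i)\le2|J|-1$, and equality forces $J$ to be of type $C$. Hence $d(S)\le1+3+\cdots+(2r-1)=r^2$, and equality forces type $C_r$.
\end{proof}

\begin{theorem}\label{finite}
In finite types, the unimodular degree is as follows.
$$
\begin{array}{c|c|c|c|c|c|c|c|c}
A_r&B_r\ (r\ge3)&C_r\ (r\ge2)&D_r\ (r\ge4)&E_6&E_7&E_8&F_4&G_2\\\hline
\Delta_r&\Delta_r&r^2&\Delta_r-1&19&26&34&11&3
\end{array}
$$
\end{theorem}
\begin{proof}
The values in types $A$, $D$, and $E$ are those of \cite[\S8]{dev}. In type $C_r$, the walks $(k,\ldots,r,\ldots,k)$ for $k=1,\ldots,r$ attain the bound $r^2$. In type $G_2$, the longest linear walk is $(1,2)$, so the value is $2+1$.

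In type $B_r$, the walks $(k,k-1,\ldots,1)$ for $k=r,\ldots,1$ have total length $\Delta_r$. Conversely, the $k$th walk of a tiling sequence has at most $r-k+1$ vertices available. So its length is at most $r-k+1$, unless it is the only folded walk $(r,r-1,r)$ and $k=r-1$. In that case, the excess is 1. But then, as $r\ge3$, the first walk starts at a long root and has length at most $r-1$. The total is at most $\Delta_r$ in every case.

In type $F_4$, the vertices $1,2,3,4$ contribute $2+9$, $2+4$, $3+4$, and $5+6$ to the recursion.
\end{proof}

Consequently, the bounds on canonical dimension obtained in \cite{zai} for the simply connected groups of types $B_r$ ($r\ge3$), $F_4$, and $G_2$, namely $r(r-1)/2$, $13$, and $3$, are the best that multiplicity-free monomials can give.

\begin{theorem}\label{affine}
For an affine diagram with $N+1$ vertices, the unimodular degree is given by the last column of the following table.
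$$
\begin{array}{l|l|l}
\text{type}&\lambda_S(i)+d(S\setminus\{i\})\text{ at the leaves }i&d(S)\\\hline
A_N^{(1)},\ N\ge1&N+\Delta_N\ \text{ (at every vertex)}&\Delta_N+N\\
B_3^{(1)}&3+6&9\\
B_N^{(1)},\ N\ge4&(N-1)+\Delta_N,\quad N+(\Delta_N-1)&\Delta_N+N-1\\
C_N^{(1)},\ N\ge2&1+N^2&N^2+1\\
D_N^{(1)},\ N\ge4&(N-1)+(\Delta_N-1)&\Delta_N+N-2\\
E_6^{(1)}&5+19&24\\
E_7^{(1)}&7+26,\quad5+28&33\\
E_8^{(1)}&8+34,\quad8+35,\quad7+36&43\\
F_4^{(1)}&3+11,\quad5+10&15\\
G_2^{(1)}&2+3,\quad3+3&6\\
A_{2N}^{(2)},\ N\ge1&2N+N^2,\quad1+d(B_N)&N^2+2N\\
A_{2N-1}^{(2)},\ N\ge3&(2N-1)+N^2,\quad1+d(D_N)&N^2+2N-1\\
D_3^{(2)}&3+4&7\\
D_{N+1}^{(2)},\ N\ge3&N+\Delta_N&\Delta_N+N\\
E_6^{(2)}&7+11,\quad2+16&18\\
D_4^{(3)}&3+3,\quad1+3&6
\end{array}
$$
\end{theorem}
\begin{proof}
Every proper subdiagram is of finite type. So the middle column can be read off from the diagrams and Theorem \ref{finite}, with $B_1=A_1$ and $D_3=A_3$. This settles type $A_N^{(1)}$. The other diagrams are trees, and we must check that a vertex $i$ that is not a leaf contributes no more than the stated value.

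A longest linear walk from $i$ stays in the union $J$ of $\{i\}$ and one component of $S\setminus\{i\}$. Hence $i$ contributes at most $d(J)+d(S\setminus J)$. Put $a=|J|$ and $b=|S\setminus J|$, so that $a,b\ge1$ and $a+b=N+1$. The contribution is at most $a^2+b^2\le N^2+1$. This settles $C_N^{(1)}$, $A_{2N}^{(2)}$, $A_{2N-1}^{(2)}$, and $E_6^{(2)}$. In type $F_4^{(1)}$, the three inner vertices contribute $2+10$, $3+6$, and $4+7$.

The remaining diagrams contain no subdiagram of type $C_3$. By Theorem \ref{finite} and additivity, each proper subdiagram $J'$ satisfies $d(J')\le\Delta_{|J'|}$, except that $d(B_2)=\Delta_2+1$. Since $\Delta_a+\Delta_b=\Delta_N+1-(a-1)(b-1)$, the contribution of $i$ is at most $\Delta_N+2$. This does not exceed the value in the table.
\end{proof}

\begin{sideremark}
Folded walks with $q>1$ are needed in Theorem \ref{recursion}. In type $A_{2N}^{(2)}$ with $N\ge2$, the maximum uses the walk $(0,1,\ldots,N,\ldots,1)$, which starts at the shortest root. Tiling sequences made of 1-chains and 2-chains alone reach only $N^2+N+1$.
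\end{sideremark}

\end{document}
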